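\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}
\def\cB{\mathcal{B}}\def\cF{\mathcal{F}}\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}\def\cW{\mathcal{W}}
\def\cc{\mathbf{c}}\def\vep{\varepsilon}\def\fgl{\mathfrak{gl}}
\def\Hext{H_k^{\mathrm{ext}}}
\def\Smax{S^{(0)}_{\max}}
\def\bx{\mathrm{box}}

\title{Two boundary Hecke algebras in tensor space:\\ a proof in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Daugherty and Ram that identifies the representations of the affine Hecke algebra of type C in $M\otimes N\otimes V^{\otimes k}$, where $M$ and $N$ are rectangular $U_q\fgl_n$-modules. The original proof goes through the classification of calibrated modules and a list of the irreducible modules in rank two. Here a computation with $2\times2$ matrices and a maximality argument show that the weights of each multiplicity space form one local region, and a rescaling of the weight vectors produces the required matrices. The same argument gives irreducibility for all pairs of rectangles, with no genericity condition on their sides.

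\smallskip
\emph{AMS 2020 subject classifications:} 20C08 (17B37, 05E10)
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the Schur-Weyl duality between the quantum group $U_q\fgl_n$ and the extended two boundary Hecke algebra $\Hext$, an extension of the affine Hecke algebra of type $C_k$. Let $M=L((a^c))$ and $N=L((b^d))$ be indexed by rectangles and let $V$ be the vector representation. Then
$$M\otimes N\otimes V^{\otimes k}\cong\bigoplus_\lambda L(\lambda)\otimes B_k^\lambda
\qquad\text{as $(U_q\fgl_n,\Hext)$-bimodules.}$$
The main theorem of Daugherty and Ram \cite[Theorem 5.5]{DR} says that $B_k^\lambda$ is the irreducible calibrated module $H_k^{(z,\cc,J)}$, with the label $(z,\cc,J)$ read off from the boxes of $\lambda$.

Their proof first classifies all irreducible calibrated $\Hext$-modules. This step adapts the theory of Ram \cite{Ra}, and to carry it out for three unequal parameters they determine the irreducible modules in rank two \cite[\S4]{DR}. They then take a composition series of $B_k^\lambda$ and show, by a case analysis applied to an arbitrary basis vector, that all the factors have the same label.

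The classification can be avoided because tensor space already supplies a module, so that no defining relations have to be verified. The module only has to be recognized, and we do this in three steps.
\begin{enumerate}[(1)]
\item The weight spaces of $B_k^\lambda$ are lines, so each generator $T_i$ acts by blocks of size at most two. The quadratic relation shows that the set of weights is closed under certain \emph{admissible} simple reflections.
\item Start from any weight and use admissible reflections to make the sum of the coordinates as large as possible. This always leads to the same skew shape. Hence the weights form one local region, and its label can be computed from a single tableau.
\item A module with these weights, each occurring once, is unique: its weight vectors can be scaled so that the matrices are those of $H_k^{(z,\cc,J)}$.
\end{enumerate}

The tools have a long history. Admissible transpositions, and the normalization of a seminormal basis by leading terms, are taken from the treatment of the symmetric groups by Okounkov and Vershik \cite{OV}. Lemmas \ref{lem:regions} and \ref{lem:rankone} are elementary forms of Ram's results on calibration graphs and $\tau$-operators \cite{Ra}. The path basis of Lemma \ref{lem:paths} is the one used in \cite{LR,OR,DR}. In degenerate settings, modules of this kind were studied through tableaux and moves between them by Daugherty \cite{Da}, Zhu \cite{Zhu} and Zhao \cite{Zha}. What is offered here is the observation that steps (2) and (3) replace the classification and the rank two theory altogether.

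Section 2 fixes the algebra and the few relations that we use. Section 3 contains steps (1) and (3). Section 4 contains step (2) and the main result, Theorem \ref{thm:main}. We quote only standard facts on braids, Coxeter groups and $R$-matrices, and the rule of Stanley and Okada for a product of two rectangles. No result of \cite{DR} is assumed. Our references are to the April 2018 arXiv version of \cite{DR}, which we have not compared with the journal text. The formula for $J$ printed there needs two small repairs, explained in Remark \ref{rem:repairs}.

\section{The two boundary Hecke algebra}

Throughout, $q\in\CC^\times$ is not a root of unity and $a,b,c,d,k\in\ZZ_{>0}$. Put
\begin{equation}
h=\tfrac12(a-c+b-d),\qquad r_1=\tfrac12\,|(a+c)-(b+d)|,\qquad r_2=\tfrac12(a+b+c+d).
\end{equation}
Then $0\le r_1<r_2$, and $\pm r_1,\pm r_2\in h+\ZZ$.

\subsection{The two boundary braid group}

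Let $\sigma_{-1},\sigma_0,\ldots,\sigma_{k-1}$ be the Artin generators of the braid group on $k+2$ strands. The group $\cB_k^{\mathrm{ext}}$ is the subgroup generated by
$$P=\sigma_{-1}^2,\qquad X_1=\sigma_0\sigma_{-1}^2\sigma_0^{-1},\qquad Y_1=\sigma_0^2,\qquad T_i=\sigma_i\quad(1\le i<k).$$
Let $Z_1=X_1Y_1$ and $Z_{i+1}=T_iZ_iT_i$. For $0\le j\le k$ the product $PZ_1\cdots Z_j$ is the full twist on the first $j+2$ strands, and so it commutes with every $\sigma_m$ with $m\ne j$. It follows that $P,Z_1,\ldots,Z_k$ commute with each other, that $PZ_1\cdots Z_k$ is central, and that $Z_j$ commutes with $\sigma_m$ for $m\ne j-1,j$. Also $Y_1T_1Y_1T_1=T_1Y_1T_1Y_1$, both sides being a full twist on three strands.

\subsection{The algebra $\Hext$}

The algebra $\Hext$ is $\CC\cB_k^{\mathrm{ext}}$ modulo the relations
\begin{equation}\label{eq:hecke}
(X_1-q^{2a})(X_1-q^{-2c})=(Y_1-q^{2b})(Y_1-q^{-2d})=(T_i-q)(T_i+q^{-1})=0 .
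\end{equation}
With $\mathrm{i}=\sqrt{-1}$, the parameters and normalized generators of \cite{DR} are
$$t_0^{\frac12}=-\mathrm{i}q^{b+d},\qquad t_i^{\frac12}=q\quad(1\le i<k),\qquad t_k^{\frac12}=-\mathrm{i}q^{a+c},$$
$$T_0=-\mathrm{i}q^{d-b}Y_1,\qquad W_j=-q^{-2h}Z_j\quad(1\le j\le k),\qquad W_0=PW_1\cdots W_k .$$
The $T_i$ and the $W_j^{\pm1}$ generate $\Hext$. The $W_j$ commute, $W_0$ is central, $T_i$ commutes with $W_j$ for $j\ne i,i+1$, and $T_0,\ldots,T_{k-1}$ satisfy the braid relations of type $C_k$.

Write $u_i=t_i^{\frac12}-t_i^{-\frac12}$. Since $W_1T_0^{-1}=-\mathrm{i}q^{c-a}X_1$, the relations \eqref{eq:hecke} say that
$$T_i-T_i^{-1}=u_i\quad(0\le i<k)\qquad\text{and}\qquad W_1T_0^{-1}-T_0W_1^{-1}=u_k.$$
Substituting $T_i^{-1}=T_i-u_i$ into the last equation and into $W_{i+1}=T_iW_iT_i$ gives
\begin{align}
W_1T_0-T_0W_1^{-1}&=u_0W_1+u_k,\label{eq:cross0}\\
W_{i+1}T_i-T_iW_i=T_iW_{i+1}-W_iT_i&=u_iW_{i+1}\qquad(1\le i<k).\label{eq:crossi}
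\end{align}

\section{Calibrated representations of $\Hext$}

\subsection{Local regions}

Let $\cW_0$ be the group of permutations $w$ of $\{\pm1,\ldots,\pm k\}$ with $w(-i)=-w(i)$. It acts on $\RR^k$ by $(wx)_{w(i)}=x_i$, where $x_{-i}=-x_i$. The simple reflection $s_0$ negates $x_1$, and for $i\ge1$ the simple reflection $s_i$ exchanges $x_i$ and $x_{i+1}$. With $\vep_i(x)=x_i$, the positive roots are the $\vep_i$ and the $\vep_j\pm\vep_i$ with $i<j$. The simple roots are $\alpha_0=\vep_1$ and $\alpha_i=\vep_{i+1}-\vep_i$. The inversion set of $w$ is
$$R(w)=\{\alpha>0\mid \alpha(w(1),\ldots,w(k))<0\}.$$
Say that a positive root \emph{separates} $w$ and $w'$ if it lies in exactly one of $R(w)$ and $R(w')$. The number of such roots is the length $\ell(w'w^{-1})$, and the one root separating $w$ and $s_iw$ is $\pm\alpha_i\circ w$ (see \cite[\S\S1.6--1.7]{Hu}).

Let $\Lambda=(h+\ZZ)^k$ and let $\cc=(c_1,\ldots,c_k)\in\Lambda$ with $0\le c_1\le\cdots\le c_k$. Put
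\begin{align*}
Z(\cc)&=\{\alpha>0\mid\alpha(\cc)=0\},\\
P(\cc)&=\{\vep_i\mid c_i\in\{r_1,r_2\}\}\cup\{\vep_j\pm\vep_i\mid i<j,\ c_j\pm c_i=1\}.
\end{align*}
A \emph{local region} is a pair $(\cc,J)$ with $J\subseteq P(\cc)$. Its standard tableaux are the elements of
$$\cF^{(\cc,J)}=\{w\in\cW_0\mid R(w)\cap Z(\cc)=\emptyset,\ R(w)\cap P(\cc)=J\}.$$
The local region is \emph{skew} if every $x=w\cc$ with $w\in\cF^{(\cc,J)}$ satisfies
\begin{equation}\label{eq:skew}
x_1\ne0,\qquad x_2\ne0,\qquad x_1\ne-x_2,\qquad x_i\ne x_{i+1},\qquad x_i\ne x_{i+2},
\end{equation}
whenever the indices lie between $1$ and $k$.

Call $s_i$ \emph{admissible} at $x\in\Lambda$ if
$$\alpha_0(x)\notin\{0,\pm r_1,\pm r_2\}\quad\text{for }i=0,\qquad\qquad
\alpha_i(x)\notin\{0,\pm1\}\quad\text{for }i\ge1 .$$
In that case $s_i$ is also admissible at $s_ix$. A \emph{class} is an equivalence class of $\Lambda$ under admissible moves $x\mapsto s_ix$.

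\begin{lemma}\label{lem:regions}
Let $\cF=\cF^{(\cc,J)}$ and let $w,w'\in\cF$.
\begin{enumerate}[(a)]
\item $s_iw\in\cF$ if and only if $s_i$ is admissible at $w\cc$.
\item If $w'w^{-1}=s_{i_\ell}\cdots s_{i_1}$ is reduced, then $s_{i_j}\cdots s_{i_1}w\in\cF$ for all $j$.
\item The set $\cF\cc$ is a class. The map $g\mapsto g\cc$ is injective on $\{g\in\cW_0\mid R(g)\cap Z(\cc)=\emptyset\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $\cW_0$ lies in $\cF$ exactly when no root of $Z(\cc)\cup P(\cc)$ separates it from $w$. The root $\beta$ separating $w$ and $s_iw$ has $\beta(\cc)=\pm\alpha_i(w\cc)$, and it has the form $\vep_j$ exactly when $i=0$. This gives (a). The walk in (b) has as many steps as there are roots separating $w$ and $w'$, so it crosses only those roots. This gives (b), and (a) and (b) show that $\cF\cc$ is a class.

If $R(g)\cap Z(\cc)=\emptyset$ then, for each number $m$, the map $g$ is the increasing bijection between the sets of signed indices $\{i\mid c_i=m\}$ and $\{j\mid(g\cc)_j=m\}$. So $g\cc$ determines $g$.
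\end{proof}

\subsection{Modules with simple spectrum}

For $x\in\Lambda$ put $\gamma_j=-q^{2x_j}$. When $\alpha_i(x)\ne0$ define
$$A_0(x)=\frac{u_0+u_k\gamma_1^{-1}}{1-\gamma_1^{-2}},\qquad
A_i(x)=\frac{u_i}{1-\gamma_i\gamma_{i+1}^{-1}}\quad(i\ge1),$$
and
$$D_i(x)=-\big(A_i(x)-t_i^{\frac12}\big)\big(A_i(x)+t_i^{-\frac12}\big)\qquad(i\ge0).$$
With $m=\alpha_i(x)$ and $\{j\}=q^j-q^{-j}$, these products factor as
\begin{equation}\label{eq:D}
D_0(x)=\frac{\{m-r_1\}\{m+r_1\}\{m-r_2\}\{m+r_2\}}{\{2m\}^2},\qquad
D_i(x)=\frac{\{m-1\}\{m+1\}}{\{m\}^2}\quad(i\ge1).
\end{equation}
Indeed, for $i\ge1$ we have $A_i(x)-q=-\{m-1\}/\{m\}$ and $A_i(x)+q^{-1}=\{m+1\}/\{m\}$. For $i=0$, multiply the identities
\begin{align*}
(\gamma_1^2-1)\big(A_0(x)-t_0^{\frac12}\big)&=-t_0^{-\frac12}\big(\gamma_1-t_0^{\frac12}t_k^{\frac12}\big)\big(\gamma_1+t_0^{\frac12}t_k^{-\frac12}\big),\\
(\gamma_1^2-1)\big(A_0(x)+t_0^{-\frac12}\big)&=t_0^{\frac12}\big(\gamma_1-t_0^{-\frac12}t_k^{-\frac12}\big)\big(\gamma_1+t_0^{-\frac12}t_k^{\frac12}\big),
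\end{align*}
and use $t_0^{\frac12}t_k^{\frac12}=-q^{2r_2}$ and $t_0^{-\frac12}t_k^{\frac12}=q^{\pm2r_1}$. Thus $D_i(x)$ is an even function of $\alpha_i(x)$, and it is nonzero exactly when $s_i$ is admissible at $x$.

Fix $z\in\CC^\times$. An $\Hext$-module $B$ has \emph{simple spectrum} $\Gamma$, for a finite set $\Gamma\subseteq\Lambda$, if it has a basis $\{e_x\mid x\in\Gamma\}$ with
$$W_0e_x=ze_x\qquad\text{and}\qquad W_je_x=-q^{2x_j}e_x\quad(1\le j\le k).$$
Since $q$ is not a root of unity, different points of $\Gamma$ give different joint eigenvalues. Put $e_x=0$ for $x\notin\Gamma$.

\begin{lemma}\label{lem:rankone}
Let $B$ have simple spectrum $\Gamma$ and let $x\in\Gamma$.
\begin{enumerate}[(a)]
\item $\alpha_i(x)\ne0$, except possibly when $i=0$ and $r_1=0$.
\item If $\alpha_i(x)\ne0$ then $T_ie_x=A_i(x)e_x+\tau_i(x)e_{s_ix}$ for a scalar $\tau_i(x)$, and
$$D_i(x)=\begin{cases}\tau_i(x)\tau_i(s_ix),&\text{if }s_ix\in\Gamma,\\ 0,&\text{if }s_ix\notin\Gamma.\end{cases}$$
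\item If $s_i$ is admissible at $x$ then $s_ix\in\Gamma$ and $\tau_i(x)\ne0$. So $\Gamma$ is a union of classes, and $B$ is irreducible if $\Gamma$ is one class.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $e_y$ occurs in $T_ie_x$, with $y\ne x$. Then $y_j=x_j$ for $j\ne i,i+1$, since $T_i$ commutes with $W_j$. The $(y,x)$ entry of \eqref{eq:cross0} gives $y_1=-x_1$ if $i=0$, and that of \eqref{eq:crossi} gives $(y_i,y_{i+1})=(x_{i+1},x_i)$ if $i\ge1$. Hence $y=s_ix$.

Let $A$ be the $(x,x)$ entry of $T_i$. The $(x,x)$ entries of the same relations read
$$(\gamma_1-\gamma_1^{-1})A=u_0\gamma_1+u_k\quad(i=0),\qquad\qquad(\gamma_{i+1}-\gamma_i)A=u_i\gamma_{i+1}\quad(i\ge1).$$
The second forces $x_i\ne x_{i+1}$. If $x_1=0$ the first gives $u_0=u_k$, that is, $q^{b+d}+q^{-b-d}=q^{a+c}+q^{-a-c}$, and so $r_1=0$. This proves (a), and shows that $A=A_i(x)$ when $\alpha_i(x)\ne0$. The formula for $D_i(x)$ in (b) is the $(x,x)$ entry of $(T_i-t_i^{\frac12})(T_i+t_i^{-\frac12})=0$.

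The first claim of (c) follows from (b) and \eqref{eq:D}. A submodule is spanned by the $e_x$ that it contains, and with $e_x$ it contains $e_{s_ix}$ for every admissible $s_i$. This gives the irreducibility.
\end{proof}

\subsection{Recognizing the modules $H_k^{(z,\cc,J)}$}

Daugherty and Ram define $H_k^{(z,\cc,J)}$, for a skew local region, to be the space with basis $\{v_w\mid w\in\cF^{(\cc,J)}\}$ and with the action
\begin{equation}\label{eq:module}
\begin{gathered}
W_0v_w=zv_w,\qquad W_jv_w=-q^{2(w\cc)_j}v_w\quad(1\le j\le k),\\
T_iv_w=A_i(w\cc)\,v_w+\sqrt{D_i(w\cc)}\;v_{s_iw}\quad(0\le i<k),
\end{gathered}
\end{equation}
where $v_{s_iw}=0$ if $s_iw\notin\cF^{(\cc,J)}$. We fix one square root of each complex number, in any way, and use the name $H_k^{(z,\cc,J)}$ whenever \eqref{eq:module} defines a module. We do not assume that it does. For the regions that we need, this is part of the next result.

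\begin{prop}\label{prop:rigid}
Assume $r_1\ne0$, and let $\cF=\cF^{(\cc,J)}$ be nonempty. If $B$ has simple spectrum $\cF\cc$, then $B$ has a basis on which $\Hext$ acts by \eqref{eq:module}. Thus $B\cong H_k^{(z,\cc,J)}$.
\end{prop}

\begin{proof}
Write $e_w$ for $e_{w\cc}$ if $w\in\cF$, and put $e_w=0$ if $w\notin\cF$. For $w\in\cF$ we have $\alpha_i(w\cc)\ne0$ by Lemma \ref{lem:rankone}(a), and so $R(s_iw)\cap Z(\cc)=\emptyset$. By Lemma \ref{lem:regions}(c), $s_iw\cc\in\cF\cc$ only if $s_iw\in\cF$. Hence
\begin{equation}\label{eq:step}
T_ie_w\in A_i(w\cc)e_w+\CC e_{s_iw},
\end{equation}
and the coefficient of $e_{s_iw}$ is nonzero when $s_iw\in\cF$, by Lemmas \ref{lem:regions}(a) and \ref{lem:rankone}(c).

For $g\in\cW_0$ let $T_g$ be the product of the $T_i$ along a reduced word for $g$. By the braid relations it does not depend on the word \cite[Ch.\ IV, \S1.5]{Bo}. Fix $w_*\in\cF$. For $w\in\cF$ let $\Delta(w)$ be the set of roots separating $w$ from $w_*$, and let
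$$f_w=\text{the component of $T_{ww_*^{-1}}\,e_{w_*}$ in $\CC e_w$.}$$
Suppose that $w$ and $s_iw$ lie in $\cF$ and are separated by $\beta$. Name them so that $\Delta(s_iw)=\Delta(w)\sqcup\{\beta\}$. With $g=ww_*^{-1}$ we then have $\ell(s_ig)=\ell(g)+1$ and $T_{s_ig}=T_iT_g$. By \eqref{eq:step}, $T_ge_{w_*}$ involves only vectors $e_{g'w_*}$ with $\ell(g')\le\ell(g)$, so it does not involve $e_{s_iw}$. Therefore
$$T_if_w=A_i(w\cc)f_w+f_{s_iw}.$$
In particular $f_w\ne0$ implies $f_{s_iw}\ne0$. Since $f_{w_*}=e_{w_*}$, Lemma \ref{lem:regions}(b) shows that the $f_w$ form a basis. Applying Lemma \ref{lem:rankone}(b) to this basis gives
$$T_if_{s_iw}=A_i(s_iw\cc)f_{s_iw}+D_\beta f_w,\qquad\text{where}\quad D_\beta=D_i(w\cc)=D_i(s_iw\cc).$$
The number $D_\beta$ depends only on $\beta$. It is the value at $m=\beta(\cc)$ of the first expression in \eqref{eq:D} if $\beta$ is some $\vep_j$, and of the second otherwise. It is finite and nonzero for all $\beta\notin Z(\cc)\cup P(\cc)$. Now put
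$$v_w=f_w\prod_{\beta\in\Delta(w)}\frac1{\sqrt{D_\beta}}\,.$$
The two off-diagonal entries $1$ and $D_\beta$ both become $\sqrt{D_\beta}$, which is \eqref{eq:module}.
\end{proof}

If the signs of the square roots in \eqref{eq:module} are chosen in some other way that gives a module, then that module has simple spectrum $\cF\cc$. By the proposition, its isomorphism type is the same.

\section{Representations of $\Hext$ in tensor space}

\subsection{$R$-matrices and the modules $B_k^\lambda$}

Let $n\ge\max(c,d)$. For a partition $\lambda$ with at most $n$ rows let $L(\lambda)$ be the irreducible polynomial $U_q\fgl_n$-module of highest weight $\lambda$. Put $M=L((a^c))$, $N=L((b^d))$ and $V=L((1))$. The box in row $i$ and column $j$ has \emph{content} $j-i$ and \emph{shifted content} $\tilde c=j-i-h$. Let $\kappa(\lambda)$ be the sum of the contents of the boxes of $\lambda$. We use the following standard facts (see \cite{Dr,Ji,LR}).
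\begin{enumerate}[(Q1)]
\item Tensor products of the $L(\lambda)$ are semisimple and decompose as for $\fgl_n$. In particular $L(\mu)\otimes V$ is the multiplicity free sum of the $L(\lambda)$ with $\lambda$ obtained by adding a box to $\mu$.
\item The $R$-matrix gives a natural braiding $\check R$, and $(\check R-q)(\check R+q^{-1})=0$ on $V\otimes V$.
\item The double braiding of $L(\mu)\otimes L(\nu)$ acts on each summand $L(\lambda)$ by
$$q^{\langle\lambda,\lambda+2\rho\rangle-\langle\mu,\mu+2\rho\rangle-\langle\nu,\nu+2\rho\rangle}=q^{2(\kappa(\lambda)-\kappa(\mu)-\kappa(\nu))}.$$
\end{enumerate}

Letting each $\sigma_j$ act by $\check R$ on adjacent factors gives an action of $\cB_k^{\mathrm{ext}}$ on $M\otimes N\otimes V^{\otimes k}$ that commutes with $U_q\fgl_n$. Here $P$ is the double braiding of $M$ with $N$, and $Z_i$ is the double braiding of $M\otimes N\otimes V^{\otimes(i-1)}$ with the next copy of $V$. The operator $Y_1$ is the double braiding of $N$ with $V$, and $X_1$ is conjugate to that of $M$ with $V$. A box added to $(a^c)$ has content $a$ or $-c$, and a box added to $(b^d)$ has content $b$ or $-d$. So \eqref{eq:hecke} holds, and $\Hext$ acts.

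Let $\cP^{(j)}$ be the set of $\lambda$ such that $L(\lambda)$ occurs in $M\otimes N\otimes V^{\otimes j}$. For $\lambda\in\cP^{(k)}$, the $\Hext$-module $B_k^\lambda$ is the space of highest weight vectors of weight $\lambda$ in $M\otimes N\otimes V^{\otimes k}$.

The set $\cP^{(0)}$ is described by the rule of Stanley \cite[Lemma 3.3]{St} and Okada \cite[Theorem 2.4]{Ok}. For $c\ge d$, the module $M\otimes N$ is multiplicity free, and $\cP^{(0)}$ consists of the partitions $\nu$ with at most $\min(n,c+d)$ rows such that
\begin{equation}\label{eq:rect}
\nu_i+\nu_{c+d+1-i}=a+b\ \ (1\le i\le d),\qquad\nu_d\ge\max(a,b),\qquad\nu_i=a\ \ (d<i\le c).
\end{equation}
Exchanging $(a,c)$ with $(b,d)$ does not change $\cP^{(0)}$, $h$, $r_1$ or $r_2$, and the combinatorics below depends only on these. So we write it for $c\ge d$. For $c<d$ it is to be read with that exchange made.

Fix $\lambda\in\cP^{(k)}$. Let $\cT_k^\lambda$ be the set of \emph{paths}
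$$S=(S^{(0)}\subset S^{(1)}\subset\cdots\subset S^{(k)}=\lambda),\qquad S^{(0)}\in\cP^{(0)},$$
in which each partition is obtained from the previous one by adding a box. Let $x(S)\in\Lambda$ be the sequence of shifted contents of the boxes added, and put
\begin{equation}\label{eq:z}
z=(-1)^kq^{2c_0},\qquad\text{where}\quad c_0=\kappa(\lambda)-kh-\tfrac12\big(ac(a-c)+bd(b-d)\big).
\end{equation}

\begin{lemma}\label{lem:paths}
The map $S\mapsto x(S)$ is injective, and $B_k^\lambda$ has simple spectrum $\Gamma_\lambda=\{x(S)\mid S\in\cT_k^\lambda\}$, with $W_0$ acting by $z$.
\end{lemma}

\begin{proof}
A partition has at most one removable box on each diagonal, so $S$ can be recovered from $\lambda$ and $x(S)$ by working backwards.

Decompose $M\otimes N$, tensor each summand with $V$, decompose again, and continue. By (Q1) this gives one copy of $L(\lambda)$ for each $S\in\cT_k^\lambda$. For every $i$, that copy lies in $L(S^{(i)})\otimes V^{\otimes(k-i)}$, where $L(S^{(i)})$ is the summand chosen at step $i$. The highest weight vectors $e_S$ of these copies form a basis of $B_k^\lambda$. By naturality of the braiding and (Q3),
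$$Pe_S=q^{2(\kappa(S^{(0)})-\kappa((a^c))-\kappa((b^d)))}e_S\qquad\text{and}\qquad Z_ie_S=q^{2(\kappa(S^{(i)})-\kappa(S^{(i-1)}))}e_S.$$
Thus $W_ie_S=-q^{2x(S)_i}e_S$. Multiplying these eigenvalues and using $\kappa((a^c))=\frac12ac(a-c)$ gives $W_0e_S=ze_S$.
\end{proof}

\subsection{The weights of $B_k^\lambda$}

Let $\cB'$ be the rectangle of boxes in rows $c+1,\ldots,c+d$ and columns $1,\ldots,\min(a,b)$. By \eqref{eq:rect}, each $\nu\in\cP^{(0)}$ contains all the boxes directly above $\cB'$, and the part of $\nu$ below row $c$ is $\nu\cap\cB'$ and determines $\nu$. The shifted contents in $\cB'$ run from $1-r_2$ to $-1-\frac12(|a-b|+c-d)$. Since $\frac12(|a-b|+c-d)\ge r_1$,
\begin{equation}\label{eq:range}
-r_2<\tilde c(\bx)<-r_1\qquad\text{for every box of }\cB'.
\end{equation}
Let $\Smax$ be the element of $\cP^{(0)}$ with $\Smax\cap\cB'=\lambda\cap\cB'$.

\begin{prop}\label{prop:connected}
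The set $\Gamma_\lambda$ is one class, and some path in $\cT_k^\lambda$ starts at $\Smax$.
\end{prop}

\begin{proof}
First, paths with the same $S^{(0)}$ lie in the same class. Suppose that the box added at step $i+1$ is in a higher row than the box added at step $i$. Then it is also strictly further east. So $x_{i+1}-x_i\ge2$, and $s_ix$ belongs to the path that adds these two boxes in the other order. Repeating this admissible move leads to the unique path that fills $\lambda/S^{(0)}$ row by row from the top.

By Lemma \ref{lem:rankone}(c), $\Gamma_\lambda$ is a union of classes. In any one of them choose $x=x(S)$ with $x_1+\cdots+x_k$ maximal. It is enough to show that $S^{(0)}=\Smax$. If this fails, some box of $\lambda\cap\cB'$ is missing from $S^{(0)}$, and a most northwestern such box can be added to $S^{(0)}$. By the first paragraph we may assume that $S$ adds it first, since reordering the boxes changes neither the class nor the sum. By \eqref{eq:range}, $x_1<0$ and $s_0$ is admissible at $x$. Then $s_0x$ is in the same class and has a larger sum, a contradiction.
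\end{proof}

The next lemma is not needed for the isomorphism. It checks that the label falls within the range for which \cite{DR} defines $H_k^{(z,\cc,J)}$.

\begin{lemma}\label{lem:skew}
If $r_1>1$ then every $x\in\Gamma_\lambda$ satisfies \eqref{eq:skew}.
\end{lemma}

\begin{proof}
Let $x=x(S)$. Between two boxes on the same diagonal, $S$ must add the box east of the earlier one and the box south of it. Hence $x_i\ne x_{i+1}$ and $x_i\ne x_{i+2}$.

Let $\nu=S^{(0)}$ and $y_i=\nu_i-i+\frac12-h$. If a box can be added to row $i$ of $\nu$, then its shifted content is $m=y_i+\frac12$, and $m+\frac12$ is not one of the $y_j$. If $i\le d$ or $c<i\le c+d$, then \eqref{eq:rect} gives
$$y_{c+d+1-i}=-y_i\qquad\text{and}\qquad|y_i|\ge y_d\ge r_1+\tfrac12 .$$
So $|m|\ge r_1$. Moreover $-m+\frac12$ is one of the $y_j$, so no addable box has shifted content $-m$. The only other rows that can receive a box are row $d+1$ (when $c>d$) and row $c+d+1$, where the shifted contents are $\pm r_1$ and $-r_2$ respectively. Thus all addable boxes of $\nu$ have $|\tilde c|\ge r_1>1$, and no two have opposite shifted contents.

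In particular $|x_1|>1$. If $x_2$ were $0$ or $-x_1$, the second box of $S$ would not be adjacent to the first. It would then be addable to $\nu$ as well, which has just been excluded.
\end{proof}

\subsection{Irreducible $\Hext$-modules in $M\otimes N\otimes V^{\otimes k}$}

List the boxes of $\lambda/\Smax$ as $\bx_1,\ldots,\bx_k$ in order of increasing $|\tilde c|$. Among boxes with the same $|\tilde c|$, take first those with $\tilde c<0$, from southeast to northwest, and then those with $\tilde c\ge0$, from northwest to southeast. Put
\begin{equation}\label{eq:c}
\tilde c_i=\tilde c(\bx_i)\qquad\text{and}\qquad\cc=(|\tilde c_1|,\ldots,|\tilde c_k|).
\end{equation}
Of two boxes on equal or adjacent diagonals, one lies weakly north and weakly west of the other. We say that it is NW of the other, and that the other is SE of it. Let $J$ be the set of those roots of $P(\cc)$ that appear in the following list, where $i<j$:
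\begin{equation}\label{eq:J}
\begin{array}{ll}
\vep_i,&\text{if }\tilde c_i\in\{-r_1,-r_2\};\\[4pt]
\vep_j-\vep_i,&\text{if }\tilde c_j=\tilde c_i+1>0\text{ and $\bx_j$ is NW of $\bx_i$,}\\
&\text{or }\tilde c_j=\tilde c_i-1<0\text{ and $\bx_j$ is SE of $\bx_i$,}\\
&\text{or }\tilde c_j=-\tilde c_i-1<0\le\tilde c_i;\\[4pt]
\vep_j+\vep_i,&\text{if }(\tilde c_i,\tilde c_j)=(0,-1)\text{ and $\bx_j$ is SE of $\bx_i$,}\\
&\text{or }(\tilde c_i,\tilde c_j)=(-\frac12,\frac12)\text{ and $\bx_j$ is NW of $\bx_i$,}\\
&\text{or }(\tilde c_i,\tilde c_j)=(-\frac12,-\frac12).
\end{array}
\end{equation}

\begin{thm}\label{thm:main}
Let $q$ not be a root of unity, let $a,b,c,d\in\ZZ_{>0}$, and let $\lambda\in\cP^{(k)}$. Define $z$, $\cc$ and $J$ by \eqref{eq:z}, \eqref{eq:c} and \eqref{eq:J}.
\begin{enumerate}[(a)]
\item The $\Hext$-module $B_k^\lambda$ is irreducible and calibrated.
\item If $a+c\ne b+d$, then $B_k^\lambda\cong H_k^{(z,\cc,J)}$ as $\Hext$-modules.
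\item If $(a+c)-(b+d)\notin\{0,\pm1,\pm2\}$, then $(\cc,J)$ is a skew local region.
\end{enumerate}
\end{thm}

Under the hypothesis of (c), this is \cite[Theorem 5.5]{DR}.

\begin{proof}
By Lemma \ref{lem:paths} and Proposition \ref{prop:connected}, $B_k^\lambda$ has simple spectrum $\Gamma_\lambda$ and this set is one class. So (a) follows from Lemma \ref{lem:rankone}(c).

Now assume $r_1\ne0$. It is enough to find one $w\in\cF^{(\cc,J)}$ with $w\cc\in\Gamma_\lambda$. For then the classes $\cF^{(\cc,J)}\cc$ and $\Gamma_\lambda$ coincide, and (b) and (c) follow from Proposition \ref{prop:rigid} and Lemma \ref{lem:skew}.

Take a path $S$ starting at $\Smax$, and suppose that it adds $\bx_i$ at step $n_i$. Let $\eta_i=1$ if $\tilde c_i\ge0$ and $\eta_i=-1$ otherwise, and define $w(i)=\eta_in_i$. Then $w\cc=x(S)$. A box NW of another is added before it. So our ordering of the boxes makes $w$ increasing on each run of equal entries of $\cc$, and positive on the zero entries. That is, $R(w)\cap Z(\cc)=\emptyset$.

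A root $\vep_i\in P(\cc)$ lies in $R(w)$ exactly when $\eta_i=-1$, as in \eqref{eq:J}. A root $\vep_j\pm\vep_i\in P(\cc)$ lies in $R(w)$ exactly when $\eta_jn_j\pm\eta_in_i<0$. If the two terms have the same sign, that sign decides. If not, then $\tilde c_j-\tilde c_i=\eta_j(c_j\pm c_i)=\eta_j$. The boxes are then on adjacent diagonals, and the condition is $\eta_j(n_j-n_i)<0$. Thus membership in $R(w)$ is given by
$$\begin{array}{c|c|c}
(\eta_i,\eta_j)&\vep_j-\vep_i&\vep_j+\vep_i\\\hline
(+,+)&\bx_j\text{ NW of }\bx_i&\text{never}\\
(-,-)&\bx_j\text{ SE of }\bx_i&\text{always}\\
(+,-)&\text{always}&\bx_j\text{ SE of }\bx_i\\
(-,+)&\text{never}&\bx_j\text{ NW of }\bx_i
\end{array}$$
In the middle column $c_j=c_i+1$. In the last column $(c_i,c_j)$ is $(0,1)$ or $(\frac12,\frac12)$, and the ordering of the boxes excludes $(\tilde c_i,\tilde c_j)=(\frac12,-\frac12)$. So the table is the list \eqref{eq:J}, and $R(w)\cap P(\cc)=J$.
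\end{proof}

The equality $\Gamma_\lambda=\cF^{(\cc,J)}\cc$, with the injectivity statements in Lemmas \ref{lem:regions} and \ref{lem:paths}, also gives the bijection of \cite[Corollary 5.6]{DR}.

\begin{cor}
If $a+c\ne b+d$, the equation $w\cc=x(S)$ defines a bijection between the paths $S\in\cT_k^\lambda$ and the standard tableaux $w\in\cF^{(\cc,J)}$.
\end{cor}

\begin{example}\label{ex:small}
Let $a=5$ and $b=c=d=1$, so that $h=r_1=2$, $r_2=4$ and $\cP^{(0)}=\{(6),(5,1)\}$. For $\lambda=(6,2)$ and $k=2$ there are three paths, and their weights are joined by admissible moves:
$$(-3,-2)\ \overset{s_0}{\longleftrightarrow}\ (3,-2)\ \overset{s_1}{\longleftrightarrow}\ (-2,3).$$
The first path starts at $(6)$, and the two with the larger sum start at $\Smax=(5,1)$. Here $\cc=(2,3)$, $P(\cc)=\{\vep_1,\vep_2-\vep_1\}$ and $J=\{\vep_1\}$.
\end{example}

\begin{remark}\label{rem:repairs}
The definition \eqref{eq:J} differs in two places from the one displayed in the arXiv version of \cite{DR}. In both places it agrees with what is used in the proof given there.
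\begin{enumerate}[(i)]
\item The third condition for $\vep_j-\vep_i$ is printed with $0<\tilde c_i$ in place of $0\le\tilde c_i$. With the parameters of Example \ref{ex:small}, take $\lambda=(5,4)$ and $k=3$. The only weight is $(-2,-1,0)$, and $J=\{\vep_3,\vep_2-\vep_1\}$. The strict inequality would give $J=\{\vep_3\}$, for which $\cF^{(\cc,J)}$ is empty.
\item The number $r_1$ must be taken with the absolute value. For $b=5$, $a=c=d=1$, $\lambda=(5,2)$ and $k=1$, the only weight is $(-2)$, and $J=\{\vep_1\}$. The signed value $r_1=-2$ would give $J=\emptyset$, whose only weight is $(2)$.
\end{enumerate}
\end{remark}

\end{document}
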